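\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\dv}{\preccurlyeq}

\begin{document}

\title[Piecewise hereditary algebras up to separable equivalence]
{The classification of piecewise hereditary algebras up to derived
separable equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra and its skew group algebra are separably equivalent: the
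identity functor of each is a direct summand of a functor passing through
the other. Over an algebraically closed field of characteristic zero, we
determine all the algebras whose derived category is a retract, in this
sense, of that of a given piecewise hereditary algebra. This classifies
piecewise hereditary algebras up to derived separable equivalence. A complete
invariant is the Coxeter number in Dynkin type, an isogeny class of elliptic
curves in tubular type, and the algebraic closure of the field of parameters
in wild canonical type. The Euclidean quivers form one class, and so do the
wild quivers.
\end{abstract}

\maketitle

Throughout, $k$ denotes an algebraically closed field of characteristic zero,
and algebras are finite dimensional over $k$. An algebra $A$ is
\textbf{piecewise hereditary} if its bounded derived category $D^b(A)$ is
equivalent to that of a hereditary abelian category. By Happel's Theorem
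\cite{Hap}, a connected piecewise hereditary algebra is derived equivalent to
an acyclic quiver or to a weighted projective line \cite{GL}. There are thus
five types: \textbf{Dynkin}, \textbf{Euclidean}, \textbf{wild hereditary},
\textbf{tubular} and \textbf{wild canonical}.

Dionne, Lanzilotta and Smith \cite{DLS} proved that a skew group algebra $A[G]$
of a piecewise hereditary algebra by a finite group is again piecewise
hereditary. One would like to know which algebras can be reached from a given
one by constructions of this kind, and which invariants survive. The comparison
between $A$ and $A[G]$ rests on two facts isolated by Reiten and Riedtmann
\cite{RR}: the bimodule $A$ is a direct summand of $A[G]$, and the bimodule
$A[G]$ is a direct summand of $A[G]\otimes_AA[G]$. Our main result
(Theorem \ref{main}) answers the question for all constructions, derived or not,
with such a splitting property.

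Some terminology is needed for the statements. We say that $A$ \textbf{derived
separably divides} $B$, and write $A\dv B$, if there are bounded complexes of
bimodules ${}_BM_A$ and ${}_AN_B$, with terms finitely generated projective on
each side, such that $A$ is a direct summand of $N\otimes_BM$ in the derived
category of $A$-bimodules. If also $B\dv A$, the algebras are \textbf{derived
separably equivalent}, written $A\approx B$. These are the derived forms of
notions from \cite{Kad,Lin,BE}. The same definitions apply to weighted curves,
with Fourier--Mukai kernels in place of bimodules.

For a weighted projective line $\X$, let $K(\X)$ be the algebraic closure in $k$
of the field generated by the cross-ratios of its marked points. Put
$K(A)=K(\X)$ if $A$ is derived equivalent to $\X$, and $K(A)=\overline{\Q}$ if
$A$ is derived equivalent to a quiver. In Dynkin type, $h(A)$ denotes the Coxeter
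number. In tubular type, $E_A$ denotes the elliptic curve which is the cyclic cover,
of degree $2$, $3$, $4$ or $6$, of the corresponding weighted line.

Our first theorem treats the hardest case. It says that a wild weighted line
retains nothing but its field.

\begin{mainthm}\label{wild}
Let $\X$ be a wild weighted projective line.
\begin{enumerate}
\item[(a)] Every weighted curve $\Y$ defined over $K(\X)$ satisfies $\Y\dv\X$.
\item[(b)] A weighted projective line $\Y$ satisfies $\Y\dv\X$ if and only if
$K(\Y)\subseteq K(\X)$.
\end{enumerate}
\end{mainthm}

Combining it with a study of quivers and elliptic curves, we obtain the main
theorem.

\begin{mainthm}\label{main}
Let $A$ and $B$ be connected algebras, with $B$ piecewise hereditary. Then
$A\dv B$ if and only if $A$ is piecewise hereditary and one of the following
holds.
\begin{enumerate}
\item[(a)] $B$ is Dynkin, and $A$ is Dynkin with $h(A)\leq h(B)$.
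\item[(b)] $B$ is Euclidean, and $A$ is Dynkin or Euclidean.
\item[(c)] $B$ is wild hereditary, and $A$ is Dynkin, Euclidean or wild hereditary.
\item[(d)] $B$ is tubular, and $A$ is Dynkin, Euclidean, or tubular with $E_A$
isogenous to $E_B$.
\item[(e)] $B$ is wild canonical, and $K(A)\subseteq K(B)$.
\end{enumerate}
In particular, $A\approx B$ if and only if $A$ and $B$ have the same type and,
in addition, the same Coxeter number in Dynkin type, isogenous elliptic curves in
tubular type, and the same field $K$ in wild canonical type.
\end{mainthm}

Every block of $B[G]$ is derived separably equivalent to $B$, by (\ref{formal}).
So, in characteristic zero, we recover that $B[G]$ is piecewise hereditary, and
learn that all the invariants above are preserved. We also get a converse: over
$\overline{\Q}$, a connected algebra is piecewise hereditary if and only if it
derived separably divides the single canonical algebra of weight type $(2,3,7)$.

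Here is what was known. Peacock \cite{Pea} showed that separable equivalence
preserves representation type. That Dynkin quivers with the same Coxeter number
are equivalent is due, in terms of matrix factorizations, to Carqueville, Ros
Camacho and Runkel \cite{CRR}. They use a stricter, symmetric, relation, and
expect an isogeny criterion for plane cubics. Theorem \ref{wild} is related to the
unramified correspondences of Bogomolov and Tschinkel \cite{BT}, because
$C\dv C'$ whenever an \'etale cover of the curve $C'$ maps onto the curve $C$.
Their conjecture that the \'etale covers of $y^2=x^6-1$ dominate every curve over
$\overline{\Q}$ is proved in the recent preprint \cite{Univ}, so the case
$K(\X)=\overline{\Q}$ of Theorem \ref{wild} is within reach of those methods.
We do not use that result. For transcendental parameters the analogous statement
on \'etale covers is false (see Section \ref{example}), and our functors come from
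ramified correspondences instead.

Section \ref{prelim} collects definitions and formal properties. In Section
\ref{split}, we give a criterion for a ramified correspondence to split the identity
functor. Theorem \ref{wild} is proved in Section \ref{lines}. Section \ref{quivers}
deals with quivers and elliptic curves. Section \ref{final} contains the proof of
Theorem \ref{main} and an example.

\section{Preliminaries}\label{prelim}

\subsection{Derived separable division}

Consider derived categories of weighted curves or of algebras of finite global
dimension. A functor between them is \textbf{standard} if it is given by a kernel
or a complex of bimodules, or equivalently is defined at the dg level \cite{Toe}.
Morphisms of standard functors are morphisms of kernels. Thus $A\dv B$ means that
$\id$ is a direct summand of $HF$ for standard functors $F:D^b(A)\to D^b(B)$ and
$H:D^b(B)\to D^b(A)$.

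Standard functors have standard adjoints. The exact functors between abelian
categories used below, and the natural transformations between them, induce
standard functors and morphisms. Derived equivalent algebras are related by a
standard equivalence \cite{Ric}, and so are a weighted projective line and its
canonical algebra \cite{GL}. We write $Q$ for the path algebra of an acyclic quiver
$Q$, and $\Theta_n$ for the quiver with two vertices and $n$ parallel arrows.

\begin{lem}\label{formal}
\begin{enumerate}
\item[(a)] The relation $\dv$ is transitive.
\item[(b)] A fully faithful standard functor $D^b(A)\to D^b(B)$ gives $A\dv B$.
\item[(c)] If $Q$ is a subquiver of $Q'$, not necessarily full, then $Q\dv Q'$.
\item[(d)] If a finite group $G$ acts on a connected algebra $A$, then
$\Lambda\approx A$ for each block $\Lambda$ of $A[G]$.
\item[(e)] For algebras of finite global dimension, $\dv$ is unaffected by an
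extension of algebraically closed base fields.
\item[(f)] Suppose that $\id$ is a direct summand of $HF$. If a morphism $\eta$ of
standard endofunctors satisfies $F\eta=0$, then $\eta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. For (b), take the right adjoint. For (c), take extension by zero
and restriction. In (f), $\eta$ is a direct summand of $HF\eta$.

(d). The element $|G|^{-1}\sum\sigma\otimes\sigma^{-1}$ splits the multiplication
$A[G]\otimes_AA[G]\to A[G]$, so $\Lambda\dv A$. Let $e=\sum e_\sigma\sigma$ be the
unit of $\Lambda$. The map $A\to\Lambda$, followed by the coefficient of $1\in G$, is
multiplication by the central element $e_1$. Since
$\dim\Lambda=|G|\tr(e_1:A\to A)$, this element is not nilpotent. It is therefore
invertible, and $A\dv\Lambda$.

(e). Represent $M$, $N$ and $A$ by bounded complexes of projective bimodules. The
differentials, the two splitting maps and a homotopy form a solution of a finite
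system of polynomial equations over the smaller field. Apply the Nullstellensatz.
\end{proof}

By Happel and Zacharia \cite{HZ}, an algebra is piecewise hereditary if and only if
the indecomposable minimal bounded complexes of projective modules have bounded
length. This was applied to skew group algebras in \cite{Li}, and the same idea gives
the following.

\begin{prop}\label{closed}
If $A\dv B$ and $B$ is piecewise hereditary, then so is $A$.
\end{prop}

\begin{proof}
An indecomposable $X\in D^b(A)$ is a summand of $N\otimes_BY$ for some indecomposable
summand $Y$ of $M\otimes_AX$. We may take $Y$ to be a complex of projectives whose
length is bounded independently of $X$. Then so is $N\otimes_BY$, and so is the minimal
complex representing $X$.
\end{proof}

\subsection{Weighted curves}

A \textbf{weighted curve} $\X=(C,w)$ is a connected smooth projective curve with a
function $w:C(k)\to\{1,2,\dots\}$ equal to $1$ outside finitely many \textbf{marked}
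points. We regard it as a root stack. Near a point with weight $w$ and local parameter
$z$, a sheaf on $\X$ is a $\mathbb{Z}/w$-graded module over $\OO_C[t]/(t^w-z)$. There is
a line bundle $\OO(D)$ for each divisor $D=\sum d_PP$ with $w(P)d_P\in\mathbb{Z}$. For
$C=\PP$ these are the weighted projective lines of \cite{GL}. Such a line is
\textbf{wild} if $\sum_P(1-1/w(P))>2$.

We write $e_f(P)$ for the ramification index of a finite map $f:C'\to C$ at $P$. If
$e_f(P)$ divides $w(f(P))$ for all $P$, put $w'(P)=w(f(P))/e_f(P)$. We call
$\X'=(C',w')$ the \textbf{cover} of $\X$ defined by $f$.

\begin{lem}\label{cover}
If $\X'$ is a cover of $\X$, then $\X'\approx\X$.
\end{lem}

\begin{proof}
The induced morphism $f:\X'\to\X$ is finite \'etale. The trace splits
$\OO\to f_*\OO$, so $\id$ is a summand of $f_*f^*$. The diagonal is a connected component
of $\X'\times_\X\X'$, so $\id$ is a summand of $f^*f_*$.
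\end{proof}

For $c\neq0,1$, we use the rational function
\[
g_c(t)=\frac{(t^2-c)^2}{4t(t-1)(t-c)}=1+\frac{(t^2-2t+c)^2}{4t(t-1)(t-c)},
\]
which expresses doubling on the elliptic curve $y^2=t(t-1)(t-c)$. Since doubling is
\'etale, every iterate of $g_c$ has ramification indices at most $2$, has its branch
points in $\{\infty,0,1,c\}$, and has simple poles at these four points. The roots of
$t^2-c$ and of $t^2-2t+c$ are abscissas of points of order $4$. They form a harmonic
quadruple, that is, a M\"obius transform of $\{\infty,0,1,-1\}$.

\section{Ramified correspondences and splittings}\label{split}

The next proposition lets us push weights down along a finite map, using only one point
in each fibre. The price is a positivity condition on the map.

\begin{prop}\label{interp}
Let $\X=(C,w)$ and $\X'=(C',w')$ be weighted curves, $S$ be the set of marked points of
$\X$, and $f:C'\to C$ be a finite map. Put $\mc{E}=(f_*\OO_{C'}/\OO_C)^\vee$. Suppose
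that $H^1(C,\mc{E}(-S))=0$ and that, for each $s\in S$, there is a point
$P_s\in f^{-1}(s)$ with $e_f(P_s)w'(P_s)\geq w(s)$. Then $\X\dv\X'$.
\end{prop}

\begin{proof}
We have $(f_*\OO_{C'})^\vee=\OO_C\oplus\mc{E}$, the first component of a linear form
being its value on $1$. By the vanishing of $H^1$, there is a global linear form with
first component $1$ whose value in the fibre over each $s\in S$ is evaluation at $P_s$.
Write it as $h\mapsto\Tr(\varphi h)$, where $\varphi\in k(C')$ satisfies
$\ord_P\varphi\geq1-e_f(P)$ for all $P$. Then $\Tr\varphi=1$. The condition over $s$ says
that $\varphi$ takes the value $1/e_f(P_s)$ at $P_s$ and vanishes at the other points of
$f^{-1}(s)$. Hence, for every $P\in C'$,
\begin{equation}\label{order}
\ord_P\varphi\ \geq\ \frac1{w'(P)}-\frac{e_f(P)}{w(f(P))}.
\end{equation}
Indeed, the right side is at most $1-e_f(P)$ if $f(P)\notin S$, at most $0$ if $P=P_s$,
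and always less than $1$.

Let $\W=(C',u)$, where $u(P)=w'(P)w(f(P))$. The map $f$ and the identity of $C'$ lift to
morphisms $\pi:\W\to\X$ and $\rho:\W\to\X'$, whose direct and inverse image functors are
exact. Put
\[
D=\sum_P\Big(\frac1{w'(P)}-\frac1{u(P)}\Big)P,\qquad
F=\rho_*\pi^*,\qquad H=\pi_*\big(\rho^*(-)(D)\big).
\]

We claim that the canonical map $\mc{F}\to\mc{F}(D)$ factors, naturally in the sheaf
$\mc{F}$ on $\W$, through the counit $(\rho^*\rho_*\mc{F})(D)\to\mc{F}(D)$. Away from the
marked points the counit is invertible. Near a marked point $P$, put $d=u(P)/w'(P)$. In the
graded description, $\rho_*$ keeps the degrees divisible by $d$, and $\OO(D)$ is generated
by $t^{1-d}$. Send an element $m$ of degree $i$ to $t^{-j}\otimes t^jm$, where $0\leq j<d$
and $d$ divides $i+j$. This map commutes with $t$, and it is the required factorization.

By the claim and the projection formula, the natural map $\id\to(-)\otimes\pi_*\OO(D)$
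factors through $HF$. It remains to split $\OO_\X\to\pi_*\OO(D)$. We show that
$h\mapsto\Tr(\varphi h)$ does this. A map between the generic fibres of two vector bundles
on $\X$ is regular at $s\in C$ if it preserves the local sections of their twists by
$\frac iws$, for $0\leq i<w=w(s)$. For $\OO_\X$ these sections form $\OO_{C,s}$. For
$\pi_*\OO(D)$ they are the functions $h$ with
\[
\ord_Ph\geq\frac1{u(P)}-\frac1{w'(P)}-\frac{i\,e_f(P)}{w}
\qquad\text{for all }P\in f^{-1}(s).
\]
By \eqref{order}, such a function has $\ord_P(\varphi h)>-e_f(P)$. So
$\Tr(\varphi h)\in\OO_{C,s}$, as required.
\end{proof}

Taking $f=\id$ shows that $(C,w)\dv(C,w')$ whenever $w\leq w'$. We will lower weights in this
way without further reference. Positivity is obtained by base change.

\begin{cor}\label{transport}
Let $\X'=(C',w')$ and $\X=(\PP,w)$. Let $f:C'\to\PP$ and $g:\PP\to\PP$ be finite maps without
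common branch point. Suppose that
\begin{enumerate}
\item[(i)] $e_g(z)$ divides $w'(P)$ whenever $g(z)=f(P)$;
\item[(ii)] for each marked point $s$ of $\X$, there is a point $P$ with $f(P)=g(s)$ and
$e_f(P)w'(P)\geq e_g(s)w(s)$;
\item[(iii)] $\X$ has at most $1+\deg g$ marked points.
\end{enumerate}
Then $\X\dv\X'$.
\end{cor}

\begin{proof}
As $C'$ is connected, $f_*\OO$ is the sum of $\OO$ and of line bundles of negative degree.
The fibre product $C''=\{(P,z):f(P)=g(z)\}$ is smooth. Its second projection $f''$ satisfies
$f''_*\OO=g^*f_*\OO$. Hence $C''$ is connected, and $(f''_*\OO/\OO)^\vee$ is a sum of line
bundles of degree at least $\deg g$. By (i), the first projection defines a cover of $\X'$.
On this cover, $(P,z)$ has weight $w'(P)/e_g(z)$, and $e_{f''}(P,z)=e_f(P)$. By (ii) and
(iii), we can apply (\ref{interp}) to $f''$, and (\ref{cover}) concludes.
\end{proof}

\section{Wild weighted projective lines}\label{lines}

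In this section we prove Theorem \ref{wild}. We first show that the field cannot grow. We then
produce a point of large weight, and use it to do arithmetic with the positions of the marked
points.

\subsection{Preliminary results}

\begin{prop}\label{field}
If $\Y\dv\X$ are weighted projective lines, then $K(\Y)\subseteq K(\X)$.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the canonical algebras of $\Y$ and $\X$, and let $M$ be as in the definition
of $A\dv B$. Let $\partial$ be a derivation of $k$ vanishing on $K(\X)$. It suffices to show
that $\partial$ kills the cross-ratios of $\Y$.

Choose bases of $A$, $B$ and the terms of $M$, that of $B$ having structure constants in
$K(\X)$, and let $\partial$ act on coordinates. Then $\partial$ is a derivation of $B$. On $A$,
its defect
\[
\kappa(a,a')=\partial(aa')-\partial(a)a'-a\partial(a')
\]
is a $k$-bilinear Hochschild cocycle. The three $k$-multilinear maps
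\[
\partial(dm)-d(\partial m),\quad
\partial(bm)-\partial(b)m-b\partial(m),\quad
\partial(ma)-\partial(m)a-m\partial(a)
\]
form, with the usual signs, a $1$-cochain of the bar complex computing
$\Ext^*_{B\otimes A^{op}}(M,M)$. Its coboundary has the single nonzero component
$(m,a,a')\mapsto\pm m\kappa(a,a')$. So $M\otimes_A-$ kills the class $\kappa:A\to A[2]$, and this
class is zero by (\ref{formal})(f). Therefore $\partial$ can be corrected by a $k$-linear map to
a derivation $\delta$ of the ring $A$. After subtracting an inner derivation, $\delta$ kills the
idempotents of the vertices.

It follows that $\delta$ preserves the plane spanned by the paths from the source to the sink,
and in it the line spanned by each arm. These lines are the marked points of $\Y$. Let four of
them be spanned by $v_0$, $v_1$, $v_0+v_1$ and $v_0+\lambda v_1$. The first three force
$\delta v_0=\alpha v_0$ and $\delta v_1=\alpha v_1$ with the same $\alpha$. The fourth then
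forces $\partial\lambda=0$.
\end{proof}

The device of placing the origin of an elliptic curve over a marked point, used in the next proof,
comes from \cite{BT}.

\begin{lem}\label{heavy}
Let $\X$ be a wild weighted projective line and $w\geq2$ be a power of $2$. There is a weighted
projective line $\Y\dv\X$ with $K(\Y)=K(\X)$ having at least five marked points, one of weight $w$.
\end{lem}

\begin{proof}
We first reach five marked points. If $\X$ has fewer, we can lower its weights to $(2,2,2,3)$,
$(2,4,5)$, $(3,3,4)$ or $(2,3,7)$. Cyclic covers branched at two marked points give
\begin{gather*}
(2,2,2,3)\leftarrow(2,2,3,3)\leftarrow(3,3,3,3)\leftarrow(3,3,3,3,3,3),\\
(2,4,5)\leftarrow(2,5,5)\leftarrow(2,2,2,2,2),\qquad
(3,3,4)\leftarrow(4,4,4)\leftarrow(4,4,4,4),
\end{gather*}
and $(4,4,4,4)$ can be lowered to $(2,2,2,3)$. The permutations $z\mapsto-1/z$ and $z\mapsto z+1$
of $\PP(\mathbb{F}_7)$ and their product have cycle types $2^4$, $7\,1$ and $3^21^2$. They define a
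cover of $(2,3,7)$ of genus zero with weights $(3,3,7)$, which can be lowered to $(3,3,4)$. The
field needs checking only in the first row. There, marked points $1,\lambda$ are replaced by their
$n$-th roots. These include $1,\zeta,\mu,\zeta\mu$, with $\mu^n=\lambda$ and $\zeta\neq1$ a root of
unity, whose cross-ratio is a nonconstant function of $\mu$. This settles the case $w=2$.

Now let $\X$ have at least five marked points, a point $b$ of weight $w$ and the others of weight $2$.
We pass from $w$ to $2w$. Let $E$ be the double cover of $\X$ branched at four marked points other
than $b$. Let $O,O'$ be the points over $b$, and take $O$ as origin. Let $\X'$ be the cover of this
weighted curve defined by multiplication by $4$, and $\Sigma$ be its set of marked points. All points
of $E[4]$ have weight $w$. Lower the weight to $2$ at those of order $4$.

Let $x:E\to\PP$ be the quotient by $\pm1$. By the remark after (\ref{cover}), we can choose the
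coordinate so that $R=\{\infty,0,1,-1\}$ consists of images of points of order $4$. Let $g$ be an
iterate of $g_{-1}$ of degree at least $|\Sigma|+4$. Define $\Y$ by marking the points of $R$, and one
$g$-preimage of each point of $x(\Sigma)\setminus R$. Give the weight $2w$ to the point over $x(O)$
and the weight $2$ to the others. As $g$ has simple poles on $R$ and $e_x(O)=2$, we get $\Y\dv\X'$
from (\ref{transport}), and so $\Y\dv\X$.

Since $g$ is defined over $\Q$, the set $x(\Sigma)$ is rational over $K(\Y)$. It contains the branch
points of $x$. Hence $E$ and the points of $\Sigma$ are defined over $K(\Y)$. So are $O'$, the
involution $P\mapsto O'-P$, and the quotient $\X$. Thus $K(\X)\subseteq K(\Y)$, and equality holds by
(\ref{field}).
\end{proof}

Let $b$ be a marked point of a weighted projective line $\Y$. We call $c\in k\setminus\{0,1\}$ a
\textbf{parameter} of $(\Y,b)$ if $0,1,c$ are marked in some coordinate in which $b=\infty$. For a
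finite set $T\subset k^*$, let $\X(T,w)$ be the line with weight $w$ on $T$ and weight $2$ at $0$ and
$\infty$. If $1,x\in T$ and $x\neq1$, then $x$ and $1-x$ are parameters of $(\X(T,w),1)$, as the
coordinates $t=(z-x)/(z-1)$ and $1-t$ show. Finally, let $\gamma$ be the involution
$\gamma(x)=(1-x)/(1+x)$.

The following is the key step. It is essential that the bound on $w$ does not depend on the exponents
needed to express the elements of $T$.

\begin{prop}\label{product}
Let $\sigma_1^4,\dots,\sigma_m^4$ be parameters of $(\Y,b)$, with $m\geq1$. Let $T$ be a set of at most
$r$ elements of the subgroup of $k^*$ generated by $\gamma(\sigma_1),\dots,\gamma(\sigma_m)$. If the
weight $w$ of $b$ is a multiple of $4$ and $w\geq8(r+1)(4m+4)!$, then $\X(T,w)\dv\Y$.
\end{prop}

\begin{proof}
Lower the other weights of $\Y$ to $2$. Put $q=(4m+4)!$ and $n=(r+1)q$. For $\tau\in T$, write
$\tau^n=\prod_i\gamma(\sigma_i)^{a_i(\tau)}$ with even exponents. Choose an even $N\geq2$ with
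$N\geq|a_i(\tau)|$ for all $i$ and $\tau$. We shall construct a function on a cover of $\Y$ which takes
all the values $\tau^n$ above $b$, and whose zeros and poles have orders bounded independently of $N$.

\emph{Step 1: independent square roots.} Let $L=k(\PP)$, with completion $\widehat L$ at $b$. Let $t_i$
be a coordinate exhibiting $c_i=\sigma_i^4$ as a parameter. For $j\geq2$, let $t_{ij}\in\widehat L$ be the
element with a simple pole which the $j$-th iterate of $g_{c_i}$ sends to $t_i$. Put
\[
h_{ij}=\frac{t_{ij}-\sigma_i^2}{t_{ij}-1},
\]
and let $\Omega\subset\widehat L$ be the field generated over $k$ by all the $t_{ij}$. By Abhyankar's
lemma, $\Omega/L$ is ramified only over marked points, with indices at most $2$. The map $g_{c_i}$ sends
$\sigma_i^2$ to $0$, and sends $0,1,\infty$ to $\infty$. Hence the zeros of $t_{ij}$, and the zeros and
poles of $h_{ij}$, lie over $b$. For the same reason, $t_{ij}$ and $t_{il}$ have no common zero if
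$l\neq j$.

Consider a place of $\Omega$ where $t_{ij}=\sigma_i^2$. There $k(t_{ij})/L$ already has ramification index
$2$, so $h_{ij}$ has valuation $1$. For $l<j$ we have $t_{il}\in\{0,\infty\}$ at this place, so $h_{il}$ is
a unit. Thus, for each $i$, the infinitely many $h_{ij}$ are independent in $\Omega^*/\Omega^{*2}$. Choosing
elements one at a time, we find sets $J_1,\dots,J_m$ of $N$ indices each, and one further element
$h_0=h_{1j_0}$, such that $h_0$ and the $h_{ij}$ with $j\in J_i$ are independent all together.

\emph{Step 2: the function.} Let $Z_0$ be the curve whose function field is generated by $t_{1j_0}$ and the
$t_{ij}$ with $j\in J_i$. Let $Z$ be obtained from it by adjoining $s_{ij}=\sqrt{h_{ij}}$ for $j\in J_i$.
Then $Z\to Z_0$ is Galois with group $\{\pm1\}^{mN}$, and $h_0$ is not a square on $Z$. The ramification
indices of $Z\to\PP$ divide $4$ over $b$, divide $2$ over the other marked points, and are $1$ elsewhere. So
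$Z$ defines a cover of $\Y$.

The embedding in $\widehat L$ gives a point of $Z_0$, unramified over $b$, where $h_0$ and the chosen $h_{ij}$
equal $1$. Above it there is, for each choice of signs $\varepsilon=(\varepsilon_{ij})$, a point
$P_\varepsilon\in Z$ of weight $w$ with $s_{ij}(P_\varepsilon)=\varepsilon_{ij}$. Put
\[
u_{ij}=\frac{s_{ij}-\sigma_i}{s_{ij}+\sigma_i},\qquad\text{so that}\qquad
u_{ij}(P_\varepsilon)=\gamma(\sigma_i)^{\varepsilon_{ij}}.
\]
We have $s_{ij}^2-\sigma_i^2=(1-\sigma_i^2)t_{ij}/(t_{ij}-1)$. Hence the zeros and poles of $u_{ij}$ are the
zeros of $t_{ij}$, and their orders divide $4$.

Let $f$ be one of the functions $\prod u_{ij}$ and $h_0\prod u_{ij}$, chosen so as not to be a square on $Z$.
Its zeros and poles lie over $b$ and have order at most $4m+4$. It is not an $\ell$-th power for any odd prime
$\ell$, because its quotient by a suitable Galois conjugate is $u_{ij}^2$. Every even integer between $-N$ and
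$N$ is a sum of $N$ signs. So, for each $\tau\in T$, one of the points $P_\varepsilon$, say $P_\tau$, satisfies
$f(P_\tau)=\tau^n$.

\emph{Step 3: descent to the line.} All points of $Z$ over $b$ have weight at least $w/4\geq2n$. Lower the
weight to $2n$ at the zeros and poles of $f$. Let $Z'\to Z$ be the cover obtained by adjoining $f'=f^{1/q}$. It
has degree $q$, since $f$ is not a proper power. So above $P_\tau$ there is a point of weight $w$ where
$f'=\tau^{r+1}$. A zero or pole of $f$ has an order $d$ dividing $q$. The points of $Z'$ above it are simple
zeros or poles of $f'$, and have weight $2(r+1)d$. Now (\ref{transport}) applies to $f'$, to $g(z)=z^{r+1}$ and
to $\X(T,w)$, which has at most $r+2$ marked points.
\end{proof}

\begin{cor}\label{twice}
Let $T$ be a finite subset of the group generated by parameters $c_1,\dots,c_m$ of $(\Y,b)$. If the weight $w$
of $b$ is a multiple of $4$, and is large enough in terms of $m$ and $|T|$ alone, then $\X(T,w)\dv\Y$.
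\end{cor}

\begin{proof}
Choose $\sigma_i$ with $\sigma_i^4=c_i$, and put $\sigma_i'=\gamma(\sigma_i)$. Since $\gamma$ permutes
$\{0,\infty,\pm1,\pm\sqrt{-1}\}$, we have $\sigma_i'^{\,4}\neq0,1,\infty$. Let
$T'=\{1,\sigma_1'^{\,4},\dots,\sigma_m'^{\,4}\}$. By (\ref{product}), $\X(T',w)\dv\Y$. The $\sigma_i'^{\,4}$ are
parameters of $(\X(T',w),1)$, and $\gamma(\sigma_i')=\sigma_i$. A second application of (\ref{product}) gives
$\X(T,w)\dv\X(T',w)$.
\end{proof}

\subsection{Proof of Theorem \ref{wild}}

Put $K=K(\X)$. Call a subset $\Gamma\subseteq k^*$ \textbf{attainable} if $\X(T,w)\dv\X$ for every finite
$T\subseteq\Gamma$ and every $w$. Call a subfield $L$ attainable if $L^*$ is. In that case, a change of coordinate
shows that $\Y\dv\X$ for every weighted line $\Y$ whose marked points lie in $\PP(L)$.

\emph{Step 1: there is an attainable group $\Gamma_0\neq\{1\}$ such that $K$ is algebraic over $\Q(\Gamma_0)$.}
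Fix $m\geq1$ at least equal to the transcendence degree of $K$. By (\ref{heavy}), there is a line $\Y\dv\X$ with
$K(\Y)=K$ and with a point $b$ whose weight $w$ satisfies the hypothesis of (\ref{product}) for $r=2m+1$. Choose
parameters $c_1,\dots,c_m$ of $(\Y,b)$ over which $K$ is algebraic, and let $\Gamma_0$ be the group they generate.

Write $c_i=\sigma_i^4$, and let $T$ consist of $1$ and the elements $\gamma(\sigma_i)^{\pm1}$. Then
$\X(T,w)\dv\Y$. The map $z\mapsto\gamma(z)^{-2}$ is the quotient by $z\mapsto1/z$. It makes $\X(T,w)$ a cover of
the line $\Y'$ with weight $2w$ at $\infty$, weight $2$ at $0$ and $1$, and weight $w$ at the points
$c_i'=\sigma_i^{-2}$. So $\Y'\dv\X$. The weight has doubled, and $c_i=c_i'^{\,-2}$. By iteration, we get lines
dividing $\X$ with a point of arbitrarily large weight, and with $m$ parameters generating a group that contains
$\Gamma_0$. By (\ref{twice}), $\Gamma_0$ is attainable.

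\emph{Step 2: if $\Gamma\supsetneq\{1\}$ is attainable, then so is the field $\Q(\Gamma)$.} By (\ref{twice}),
applied to the pairs $(\X(T,w),1)$, the group generated by all $x$ and $1-x$, for $x\in\Gamma\setminus\{1\}$, is
attainable. Repeating this and taking the union, we get an attainable group $\Gamma'\supseteq\Gamma$ containing
$1-x$ for each of its elements $x\neq1$. The identities $-x=(1-x)/(1-x^{-1})$ and $x-y=x(1-y/x)$ show that
$\Gamma'\cup\{0\}$ is a field.

\emph{Step 3: if $L$ is an attainable field and $p\in L[x]$ is nonconstant, then some attainable field contains $L$
and the roots of $p$.} As in the proof of Belyi's theorem, we use induction on $d=\deg p$, the case $d=1$ being
trivial. Enlarging $L$, we may assume that the derivative of $p$ splits over $L$. The critical values of $p$ then lie
in $L$. Let $U\subset L$ be a finite set containing $0,1,2$. Let $S\subset\PP(L)$ consist of $0$, $\infty$, the set
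$p(U)$ and the critical values. For every $w$, the line with weight $w\cdot d!$ on $S$ divides $\X$. The map $p$
defines a cover of it with weight at least $w$ on $p^{-1}(S)$. So $p^{-1}(S)\setminus\{0,\infty\}$ is attainable. By
Step 2, so is the field generated by $U$ and the roots of $p$. Since $U$ is arbitrary, the claim follows.

These steps show that $K$ is attainable. Together with (\ref{field}), this proves (b). For (a), let $\Y=(C,w)$ be
defined over $K$, and choose a finite map $f:C\to\PP$ over $K$. Mark the branch points of $f$ and the images of the
marked points of $\Y$, with a sufficiently divisible weight. The resulting line divides $\X$, and $\Y$ is obtained
from its cover by lowering weights. \qed

\section{Quivers and elliptic curves}\label{quivers}

\subsection{Quivers}

We begin with Dynkin quivers. The equivalence for equal Coxeter numbers goes back to \cite{CRR}. We give a short proof
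of it in our setting.

\begin{prop}\label{dynkin}
Let $Q$ and $Q'$ be Dynkin quivers. Then $Q\dv Q'$ if and only if $h(Q)\leq h(Q')$.
\end{prop}

\begin{proof}
We first show that $Q\approx\mathbb{A}_{h-1}$, where $h=h(Q)\geq3$. By (\ref{formal})(e), we may take $k=\mathbb{C}$.
Let $\mc{C}$ be the fusion category of $\mathfrak{sl}_2$ at level $h-2$, with standard generator $V$. By \cite{Ost},
there is an indecomposable semisimple $\mc{C}$-module category $\mc{M}$ on whose simple objects $V\otimes-$ acts by the
adjacency matrix of the graph of $Q$. For $\mc{C}$ itself, the graph is $\mathbb{A}_{h-1}$.

The triples $(X,Y,V\otimes X\to Y)$ in $\mc{M}$ form the module category $\mc{R}(\mc{M})$ of the disjoint union of the
two bipartite orientations of this graph. That algebra is derived equivalent to $kQ\times kQ$, and
$kQ\times kQ\approx kQ$. Module functors induce exact functors between the categories $\mc{R}$, compatibly with sums and
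composition. For $0\neq X\in\mc{M}$, consider $F=-\otimes X:\mc{C}\to\mc{M}$ and its right adjoint $H$. The module
endofunctors of $\mc{C}$, and those of $\mc{M}$, form semisimple categories in which $\id$ is simple
\cite[Theorem 2.18]{ENO}. So the nonzero maps $\id\to HF$ and $FH\to\id$ split, and $Q\approx\mathbb{A}_{h-1}$.

By (\ref{formal})(c), it remains to exclude $\mathbb{A}_{n-1}\dv\mathbb{A}_{m-1}$ for $n>m\geq2$. The category
$D^b(\mathbb{A}_{n-1})$ is that of graded matrix factorizations of $x^n$. By \cite[Theorems 1.1 and 1.2]{BFK}, a standard
functor $F:D^b(\mathbb{A}_{n-1})\to D^b(\mathbb{A}_{m-1})$ is given by a graded matrix factorization $M$ of $y^m-x^n$, and
the Jacobian algebra $k[x]/(x^{n-1})$ embeds in the morphisms from $\id$ to the degree shifts. In particular
$\eta=x^{n-2}$ is nonzero. The morphism $F\eta$ is multiplication by $x^{n-2}$ on $M$.

On each branch of $y^m=x^n$, the function $x^{n-1}/y^{m-1}$ vanishes at the origin, because $m(n-1)>n(m-1)$. So the form
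$x^{n-2}dx/y^{m-1}$ is regular on the normalization. This means that $x^{n-2}$ lies in the conductor of
$k[[x,y]]/(y^m-x^n)$. The conductor of a reduced complete Gorenstein curve singularity annihilates its stable category of
Cohen--Macaulay modules \cite{Wang,Ese}. Graded morphisms embed in the morphisms of that category. Hence $F\eta=0$ for every
$F$, and (\ref{formal})(f) concludes.
\end{proof}

\begin{prop}\label{quiv}
\begin{enumerate}
\item[(a)] Every Euclidean quiver $Q$ satisfies $Q\approx\PP$.
\item[(b)] Every acyclic quiver $Q$ satisfies $Q\dv\Theta_3$.
\item[(c)] Every connected wild acyclic quiver $Q$ satisfies $\Theta_3\dv Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(a). By \cite{GL}, $Q$ is derived equivalent to a line $\X$ with weights $(p,q)$, $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or
$(2,3,5)$. Lowering the weights gives $\PP\dv\X$. Conversely, $(p,q)$ is obtained by lowering $(n,n)$ for some $n$. This line
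and the remaining ones are quotients of $\PP$ by finite groups, so (\ref{cover}) gives $\X\dv\PP$.

(b). Replace each vertex $i$ of $Q$ by a long path $Z_i$ with alternating orientation. Replace each arrow $i\to j$ by an arrow
from a source of $Z_i$ to a sink of $Z_j$, using no vertex twice. In the resulting quiver $\widetilde Q$, each vertex is a source
or a sink and has valency at most $3$. Putting identity maps along the paths $Z_i$ embeds the representations of $Q$ as a full
exact subcategory closed under extensions. Both categories are hereditary, so the derived functor is fully faithful, and
$Q\dv\widetilde Q$.

By K\"onig's theorem, the arrows of $\widetilde Q$ have a $3$-colouring in which adjacent arrows get different colours. This is a
map $\widetilde Q\to\Theta_3$. Let $F$ be the push-down and $H$ the pull-up along it. The space $(HFX)_i$ is the sum of the $X_j$
over all sources $j$ if $i$ is a source, and over all sinks if $i$ is a sink. Each colour occurs at most once at $i$. Therefore the
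inclusion of the summand $X_i$ and the projection onto it both commute with the arrows. So $\id$ is a summand of $HF$.

(c). We produce a Kronecker pair, as in \cite{DHKK}. If $Q$ has two vertices, it contains $\Theta_3$. Otherwise, choose a Euclidean
subquiver $Q'$ with as few vertices as possible. It misses a vertex of $Q$, since otherwise a further arrow would close an unoriented
cycle on fewer vertices. By (\ref{formal})(c), we may assume that $Q$ consists of $Q'$ and one vertex $v$, joined to it by one arrow.
Take an indecomposable preprojective representation $X$ of $Q'$ of dimension $n\geq3$ at the neighbour of $v$. Then $X$ and the simple
representation at $v$ are exceptional, with no morphisms between them. The space $\Ext^1$ has dimension $n$ in one direction and is zero
in the other. So they generate a copy of $D^b(\Theta_n)$, and $\Theta_3\dv\Theta_n\dv Q$.
\end{proof}

\subsection{Elliptic curves}

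\begin{prop}\label{ell}
Let $E$ and $E'$ be elliptic curves.
\begin{enumerate}
\item[(a)] There is no acyclic quiver $Q$ with $E\dv Q$.
\item[(b)] The relation $\Theta_3\dv E$ does not hold.
\item[(c)] We have $E\dv E'$ if and only if $E$ and $E'$ are isogenous.
\end{enumerate}
\end{prop}

\begin{proof}
(a). The bimodule $kQ$ has a projective resolution of length one. So the kernel of a functor factoring through $D^b(kQ)$ is the cone of a
morphism between finite sums of external tensor products. By Olander's theorem \cite{Ola}, the diagonal of a curve of positive genus is not
a direct summand of such a cone.

(b). Suppose that $F$ and $H$ realize $\Theta_3\dv E$. Extend scalars to an algebraic closure $k'$ of $k(s,t)$. Let $X$ be the representation
of dimension $(1,1)$ with arrows $1,s,t$. It is a summand of $HY$ for some indecomposable summand $Y$ of $FX$. By Atiyah's classification
\cite{Ati}, $Y$ is determined by discrete invariants and one point of $E(k')$. So it is defined over an algebraically closed field of
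transcendence degree at most one over $k$. The indecomposable summands of $HY$ are then defined over that field, whereas $X$ is not.

(c). An isogeny is a cover, so (\ref{cover}) gives one implication. Suppose now that $E\dv E'$ and $\Hom(E,E')=0$. Let $M\in D^b(E\times E')$ be
the kernel of $F$. Take a nonzero vector field $\xi$ on $E$ and a nonzero $\alpha\in H^1(E,\OO)$. They define morphisms $\id\to[1]$ whose product
spans $HH^2(E)$. By (\ref{formal})(f), we have $\alpha\cup\xi_M\neq0$ in $\Ext^2(M,M)$, where $\xi_M\in\Ext^1(M,M)$ is the Atiyah class of $M$
contracted with $\xi$. Replace $M$ by an indecomposable summand with the same property. By Serre duality, there is a $\varphi\in\End M$ with
$\alpha\cup\tr(\varphi\xi_M)\neq0$. Hence $\tr(\varphi\xi_M)\in H^1(E\times E',\OO)$ has nonzero restriction to the generic fibre $E'_L$, where
$L=k(E)$. As $\End M$ is local, we may assume that $\varphi$ is the identity or is nilpotent.

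If $\varphi=\id$, this trace is the contraction of $c_1(M)$ with $\xi$. Since $\Hom(E,E')=0$, the line bundle $\det M$ is an external product. So the
trace comes from $H^1(E,\OO)$ and restricts to zero, a contradiction.

Let $\varphi$ be nilpotent. View $\xi$ as a derivation of $L$. The classes $\xi_N$ are then defined for all $N\in D^b(E'_L)$, and are natural in $N$.
The restriction of $M$ is the sum of its shifted cohomology sheaves. In this decomposition $\xi_M$ is diagonal and $\varphi$ is triangular. It is thus
enough to prove $\tr(\psi\xi_N)=0$ for a nilpotent endomorphism $\psi$ of a sheaf $N$. Factor $\psi=ip$ through its image $I$. Then
\[
\tr(ip\,\xi_N)=\tr(i\,\xi_I\,p)=\tr(pi\,\xi_I),
\]
and $pi=\psi|_I$ has smaller nilpotency index. By induction the trace is zero, again a contradiction.
\end{proof}

\section{Main result}\label{final}

\subsection{Proof of Theorem \ref{main}}

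By (\ref{closed}), we may assume that $A$ is piecewise hereditary. We then replace $A$ and $B$ by quivers or weighted projective lines. A tubular line is
equivalent to its elliptic curve, by (\ref{cover}).

We first show that each of the five conditions implies $A\dv B$. Case (a) is (\ref{dynkin}). Every Dynkin quiver is a subquiver of a Euclidean one, so
(\ref{quiv}) gives (b) and (c). Since $\PP$ divides every weighted line, (d) follows from (b) and (\ref{ell})(c). In case (e), Theorem \ref{wild} applies
if $A$ is a weighted line. It applies in particular to a line $\Y$ with five rational marked points of weight $2$. Removing $\OO(\vec c\,)$ from the
canonical tilting bundle of $\Y$ leaves a partial tilting bundle whose endomorphism algebra is the wild star with five arrows. This star divides $\Y$, by
(\ref{formal})(b). By (c), every acyclic quiver therefore divides $B$.

Conversely, let $A\dv B$. If $B$ is wild canonical, then (e) holds by (\ref{field}). Suppose that $B$ is a quiver or is tubular, and go through the types
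of $A$.
\begin{itemize}
\item If $A$ is wild canonical, then both $\Theta_3$ and some elliptic curve divide $A$, and hence $B$. This contradicts (\ref{ell})(a) or (b).
\item If $A$ is wild hereditary, then $\Theta_3\dv B$. Dynkin, Euclidean and tubular algebras all divide an elliptic curve, so $B$ is wild hereditary by
(\ref{ell})(b).
\item If $A$ is tubular, then (d) holds by (\ref{ell})(a) and (c).
\item If $A$ is Euclidean, then every Dynkin quiver divides $B$, so $B$ is not Dynkin by (\ref{dynkin}).
\item If $A$ is Dynkin, there is something to prove only when $B$ is Dynkin, and this is (\ref{dynkin}).
\end{itemize}
The description of $\approx$ follows by applying the criterion in both directions. \qed

\subsection{An example}\label{example}

Let $t\in k$ be transcendental over $\Q$. Let $B$ be the canonical algebra with weight $2$ at the points $\infty,0,1,2,3,t$. By Theorem \ref{main}, it is derived
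separably equivalent to every wild canonical algebra whose parameters lie in $\overline{\Q(t)}$ but not all in $\overline{\Q}$, whatever the weights and the
number of arms. The canonical algebra of type $(2,3,7)$ divides $B$, but $B$ does not divide it.

By (\ref{cover}), $B$ is also equivalent to the curve of genus two
\[
C:\quad y^2=x(x-1)(x-2)(x-3)(x-t).
\]
Let $E$ be the elliptic curve with $j$-invariant $1/(t-4)$. Theorem \ref{wild} gives $E\dv C$. However, no \'etale cover of $C$ maps onto $E$. Indeed, $C$ has good
reduction at the place $t=4$, which has residue characteristic zero. So every \'etale cover of $C$, and every quotient of the Jacobian of such a cover, has
potentially good reduction there. The curve $E$ does not, since its $j$-invariant has a pole at $t=4$. Thus $E\dv C$ does not come from an unramified correspondence.

\end{document}
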